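\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\def\ZZ{\mathbb{Z}}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\wt{\widetilde}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$\medskip}}

\begin{document}
\title{\bf The Complete Convergence Theorem Can Fail for Contact Processes in a Stationary Random Environment on $\ZZ^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $d\ge2$, and let $a<b$ be any two positive numbers on opposite sides of the critical value of the contact process on $\ZZ^d$. We construct a stationary ergodic environment of symmetric infection rates, with values in $\{a,b\}$, in which both main theorems of Bezuidenhout and Grimmett are false. The process is critical and yet survives. Started from a nonempty finite set it has no limit law: along one sequence of times it converges to the empty configuration, and along another to the usual mixture. Restricted to any coordinate half space, it dies out.
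\end{abstract}
\noindent{\bf 2020 MR subject classification:} 60K35, 60K37

\section{Introduction}

This paper asks whether the complete convergence theorem, and extinction at the critical point, hold for the contact process in a spatially homogeneous random environment on the whole lattice. Let $\EE$ be the set of unoriented nearest-neighbor edges of $\ZZ^d$. An environment is a family $\lambda=(\lambda_e)_{e\in\EE}$ of nonnegative rates. A random environment is \emph{stationary ergodic} if its law is invariant and ergodic under the translations of $\ZZ^d$. Given $\lambda$, the contact process has the transitions
$$
\left\{\begin{array}{ll}
\xi_t\to\xi_t\setminus\{x\} & \text{at rate }1,\\
\xi_t\to\xi_t\cup\{x\} & \text{at rate }\sum_{y\in\xi_t:\,(x,y)\in\EE}\lambda_{(x,y)}.
\end{array}\right.
$$
Write $\xi^A$ for the process started from $A$, $\rho_\lambda(A)$ for the probability that it never becomes empty, and $\nu_\lambda$ for the upper invariant measure. \emph{Complete convergence} is the statement that, for every $A$, as $t\to\infty$,
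\begin{equation}\label{cc}
\xi^A_t\Rightarrow\rho_\lambda(A)\,\nu_\lambda+(1-\rho_\lambda(A))\,\delta_\emptyset .
\end{equation}

For constant rates, Bezuidenhout and Grimmett \cite{BG90} proved that \eqref{cc} always holds and that the process dies out at the critical value $\lambda_c=\lambda_c(\ZZ^d)$. Static disorder was taken up by Bramson, Durrett and Schonmann \cite{BDS} and by Liggett \cite{L92}. On a half space, \eqref{cc} was proved by Chen and Yao \cite{CY} for percolation clusters, and by Yao and Chen \cite{YC} for all independent and identically distributed (i.i.d.) rates, critical or not. Yao and Chen conjectured that the same is true on the whole space; see also \cite{Y}. Garet and Marchand \cite{GM} proved a shape theorem on $\ZZ^d$ for stationary ergodic rates in an interval $[a,b]$ with $a>\lambda_c$. If $b\le\lambda_c$, the process dies out by comparison. The remaining case, in which the rates straddle $\lambda_c$, is the subject of this paper.

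Irregular behavior is known in deterministic settings with no stationarity. Madras, Schinazi and Schonmann \cite{MSS} found inhomogeneous rates on $\ZZ$ for which the critical process survives. Salzano and Schonmann \cite{SS} and Pemantle and Stacey \cite{PS} found inhomogeneous trees on which the process survives locally while \eqref{cc} fails. Our main result is that both phenomena occur on $\ZZ^d$ under stationary, symmetric and arbitrarily weak disorder. We know of no earlier example of either in a stationary ergodic environment on $\ZZ^d$ with symmetric rates bounded away from $0$ and $\infty$.

\begin{thm}\label{main}
Let $d\ge2$ and $0<a<\lambda_c<b<\infty$. There exist a stationary ergodic law on $\{a,b\}^{\EE}$ and two deterministic sequences $t_n\to\infty$, $t_n'\to\infty$, such that the following hold for almost every environment $\lambda$.

(a) $\rho_\lambda(A)>0$ for every nonempty $A$.

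(b) For every finite $A$,
$$
\xi^A_{t_n}\Rightarrow\delta_\emptyset,\qquad\text{whereas}\qquad
\xi^A_{t_n'}\Rightarrow\rho_\lambda(A)\,\nu_\lambda+(1-\rho_\lambda(A))\,\delta_\emptyset .
$$

(c) $\rho_{\sigma\lambda}(A)=0$ for every $\sigma<1$ and every finite $A$.

(d) The process restricted to any half space $\{x:x_j\ge m\}$ or $\{x:x_j\le m\}$ dies out from every finite set.
\end{thm}

By (a) and (b), complete convergence fails. By (a) and (c), the critical process survives, so the survival probability jumps at $\sigma=1$. By (d), survival on the whole space does not imply survival in a half space, which is where the construction of \cite{YC} begins. The environment is not i.i.d., and the conjecture of \cite{YC} is neither proved nor refuted here. The theorem shows that this conjecture, and extinction at criticality, cannot follow from stationarity, symmetry of the rates and uniform bounds alone.

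Section 2 sets up the graphical representation and studies paths through a subcritical region. Section 3 formulates block conditions for a finite piece of the environment. Section 4 gives two renormalization steps that preserve these conditions. Section 5 passes to the limit and proves Theorem \ref{main}.

The idea is as follows. A block is a finite pattern of rates $b$ in a background of rates $a$, and it holds the infection for a long time $T$. In a \emph{reflection step} we put two copies of a block so far apart that the time needed to cross the gap is only slightly less than $T$. The volume doubles, while $T$ gains only a polynomial factor. The gaps therefore stay thin enough for the blocks to keep a positive density, and any decrease of the rates makes the gaps impassable. The rule for the lifetime of a merged block is that of the strong disorder renormalization of \cite{HIV}, and lengths are balanced against lifetimes also in the tree of Szab\'o and Valesin \cite{SzV}. In a \emph{star step} we put many small, very long-lived cubes near a block. Before the block dies out it infects some of them, but too few to be reinfected soon. The process then survives while the entire block is healthy.

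\section{Preliminaries}

Constants $c,C\in(0,\infty)$ depend only on $d,a,b$ and may change from line to line. Distances are measured in the supremum norm $\|\cdot\|$. A box is a product of finite integer intervals. For a box $B$, let $B^h$ be the box of sites within distance $h$ of $B$, and put $\partial B^h=B^h\setminus B^{h-1}$.

A set $X\subseteq\ZZ^d$ of \emph{strong sites} defines an environment $\lambda^X$: edges with both ends in $X$ have rate $b$, and all others have rate $a$. We use the graphical representation on $\ZZ^d\times\RR$; see \cite{L99}. Deaths occur at rate $1$ at each site, and \emph{weak arrows} occur at rate $a$ in each direction of each edge. Edges with both ends in $X$ carry further arrows at rate $b-a$. A path moves forward in time, follows arrows and avoids deaths. We write $(x,s)\to(y,t)$ if a path joins these points. A path is \emph{weak} if it uses only weak arrows. Its \emph{displacement} is the distance between its first and last sites.

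The law of the representation is invariant under time shifts and, since the rates are symmetric, under time reversal. Events asserting the existence of paths are increasing. By the Harris inequality, increasing events are positively correlated, and so are decreasing events.

Let $Q$ be a box. We say that $x$ \emph{survives in $Q$ until $t$} if a path in $Q$ joins $(x,0)$ to $Q\times\{t\}$. An interval $[s,t]$ is \emph{crossed in $Q$} if a path in $Q$ joins $Q\times\{s\}$ to $Q\times\{t\}$. Let $\tau_Q$ be the extinction time of the process restricted to $Q$ and started from $Q$, and put $T(Q)=\E\tau_Q$. Then
\begin{equation}\label{markov}
\P(\tau_Q\le t)\le t/T(Q),\qquad \P(\tau_Q>t)\le T(Q)/t,
\end{equation}
where the first bound follows from $\P(\tau_Q>kt)\le\P(\tau_Q>t)^k$. Prescribing deaths and arrows by hand gives
\begin{equation}\label{kill}
\P(\tau_Q\le1)\ge e^{-C|Q|},\qquad T(Q)\le e^{C|Q|},
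\end{equation}
and
\begin{equation}\label{crude}
\P((x,0)\to(y,t)\text{ in }Q)\ge e^{-Ct}\qquad\text{for }x,y\in Q,\ t\ge\max\{1,\|x-y\|\}.
\end{equation}

We shall use the second moment method in the following form. Suppose that finitely many events $E_i$ are independent, $\mu=\sum_i\P(E_i)$, $F_i\subseteq E_i$ and $\P(F_i)\ge p\,\P(E_i)$. The sum of the indicators of the $F_i$ has mean at least $p\mu$ and second moment at most $\mu+\mu^2$, so
\begin{equation}\label{second}
\P\Big(\bigcup_iF_i\Big)\ge\frac{p^2\mu}{1+\mu}.
\end{equation}

Let $G(h)$ be the probability that a weak path from $(0,0)$ reaches distance $h$. Since $a<\lambda_c$, the exponential decay theorem of \cite{BG91} gives
\begin{equation}\label{decay}
G(h)\le Ce^{-ch},\qquad \P(\text{a weak path of duration $t$ starts at }(0,0))\le Ce^{-ct}.
\end{equation}
The strong Markov property gives $G(h+1)\ge cG(h)$, and hence $G(h)\ge e^{-Ch}$.

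A weak arrow from $x$ to $y$ at time $t$ is an \emph{$h$-arrival} if a weak path of displacement at least $h-1$ ends at $(x,t)$. It is an \emph{$h$-departure} if such a path starts at $(y,t)$, and an \emph{$h$-passage} if it is both. It is \emph{at} a set $Z$ if $x\in Z$ or $y\in Z$. Fix a time interval of length $t$. By the Mecke formula \cite{LP} and the independence of past and future, the mean numbers in this interval satisfy
\begin{equation}\label{count}
\begin{aligned}
\E\,\#\{\text{$h$-arrivals or $h$-departures at }Z\}&\le C|Z|G(h)t,\\
\E\,\#\{\text{$h$-passages at }Z\}&\le C|Z|G(h)^2t,\\
\E\,\#\{\text{pairs of an $h$-arrival and a later $h$-departure at }Z\}&\le (C|Z|G(h)t)^2.
\end{aligned}
\end{equation}
The next lemma gives matching lower bounds, up to powers of $h$.

\begin{lemma}\label{link}
For each $h\ge1$ there are a site $v$ with $v_1=\|v\|=h$ and an integer $1\le u\le Ch$ with the following properties.

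(i) With probability at least $ch^{-d}G(h)$, a weak path in $[-h,h]^d$ joins $(0,0)$ to $(v,u)$.

(ii) With probability at least $ch^{-2d}G(h)^2$, a weak path in $[-h,3h+1]\times[-h,h]^{d-1}$ joins $(0,0)$ to $((2h+1)e_1,2u+1)$.
\end{lemma}
\pf By \eqref{decay} and $G(h)\ge e^{-Ch}$, there is a constant $C'$ such that distance $h$ is reached before time $C'h$ with probability at least $G(h)/2$. With conditional probability at least $e^{-1}$, the first site reached has no death before the next integer time. There are at most $Ch^d$ choices for this site and this time, so (i) follows by lattice symmetry. For (ii), follow the path in (i), move to $v+e_1$ in one unit of time, and then use the event in (i) reflected in $\{x_1=h+\frac12\}$ and reversed in time.\qed

Let $G_\sigma(h)$ denote $G(h)$ with $a$ replaced by $\sigma a$.

\begin{lemma}\label{strict}
For each $\sigma\in(0,1)$ there is $\varepsilon>0$ such that $G_\sigma(h)\le e^{-\varepsilon h}G(h)$ for all $h\ge1$.
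\end{lemma}
\pf We use the decision tree method of \cite{DRT}. For $u\le0$, take the homogeneous representation with arrow rate $e^ua$ and death rate $e^{-u}$. Let $f$ be the indicator that a path from $(0,0)$ reaches distance $h$ before an integer time $n$, and let $g(u)$ be its mean. Then $f$ is a function of finitely many independent pieces, where the piece $(x,i)$ consists of the deaths at $x$ and the arrows leaving $x$ during $[i,i+1]$.

Choose $j$ uniformly in $\{1,\dots,h\}$, and explore all paths in $[-h,h]^d\times[0,n]$ that lead to or from the sphere $\{\|x\|=j\}$. This determines $f$. The piece $(x,i)$ is examined only if a site within distance $1$ of $x$ is joined to or from the sphere at some time in $[i,i+1]$. Given $j$, this has probability at most $Ce^{-c|\|x\|-j|}$ by \eqref{decay} and \eqref{count}. So each piece is examined with probability at most $C/h$.

The inequality of O'Donnell, Saks, Schramm and Servedio \cite{OSSS} bounds ${\rm Var}f$ by a constant times the largest of these probabilities times $\sum_{(x,i)}\E\,{\rm Var}_{(x,i)}f$, where ${\rm Var}_{(x,i)}$ is the variance in one piece with the others fixed. By the Poincar\'e inequality and Russo's formula for Poisson processes \cite[Chapters 18 and 19]{LP}, this sum is at most $g'(u)$. Hence $g'\ge ch\,g(1-g)$, and $g\le G(1)<1$. Integrate over $[\frac12\log\sigma,0]$ and let $n\to\infty$. By a time change, $g(u)\to G_{e^{2u}}(h)$.\qed

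\begin{lemma}\label{trap}
Let $h\ge1$ and $t\ge1$.

(i) Suppose that all strong sites outside a box $B$ are at distance at least $2h$ from $B$. Except with probability at most $C|B^h|\,t\,(G(h)^2+e^{-ct})$, every path from $B\times[0,2t]$ to time $3t$ stays in $B^h$ until time $2t$.

(ii) Suppose that the strong sites lie in one box $B_1$, or in two boxes $B_1,B_2$ at distance at least $2h$. Let $Q$ be a box containing each $B_i^h$. If $|Q|\,t\,(G(h)^2+e^{-ct})$ is sufficiently small, then
$$T(Q)\le 6t\Big/\prod_i\P(\tau_{B_i^h}\le t).$$
\end{lemma}
\pf (i) Take a path violating the conclusion, and consider the arrow by which it first enters $\partial B^h$. This arrow is an $h$-arrival. After it, the path is weak until it has moved a distance $h$. So the arrow is an $h$-passage, or it is followed by a weak path of duration $t$. Count such arrows as in \eqref{count}.

(ii) With probability at least $1/2$, the conclusion of (i) holds for each $B_i$, and no weak path of duration $t$ starts from $Q\times\{0\}$. On this decreasing event, a path crossing $[0,3t]$ in $Q$ visits some $B_i$ by time $t$, and therefore crosses $[t,2t]$ in $B_i^h$. By the Harris inequality, $\P(\tau_Q\le3t)\ge\frac12\prod_i\P(\tau_{B_i^h}\le t)$. Now use \eqref{markov}.\qed

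The proof of (i) also applies when all rates are multiplied by $\sigma<1$, with $G_\sigma$ in place of $G$ and with $C$ depending on $\sigma$.

\section{Block conditions}

\subsection{Coupling in a finite box}

We call a box $Q$ \emph{coupled on $[s,t]$} if, for all $x,y\in Q$,
$$
(x,s)\to Q\times\{t\}\quad\text{and}\quad Q\times\{s\}\to(y,t)\qquad\text{imply}\qquad(x,s)\to(y,t),
$$
all paths being in $Q$. On this event we can switch from any crossing of $[s,t]$ to any other. A box that is coupled on an interval is coupled on every larger interval.

\begin{lemma}\label{couple}
There is a constant $\kappa\ge3$ with the following property. Let $Q$ be a box whose set $X$ of strong sites is nonempty, and let $N\ge\max\{|Q|,6\}$. Suppose that $s\ge1$, $p>0$, and $\P((x,0)\to(y,s)\text{ in }Q)\ge p$ for all $x,y\in X$. Then $Q$ is coupled on a given interval of length at least $N^{\kappa-2}p^{-2}s$ with probability at least $1-e^{-N^2}$.
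\end{lemma}
\pf The proof is a covariance argument in the spirit of \cite{AKN}. All paths are in $Q$. Let $X^+$ be the set of sites of $Q$ within distance $\ell=\lceil C\log N\rceil$ of $X$. If $z\notin X^+$ and $u\ge\ell$, a path from $Q\times\{0\}$ to $(z,u)$ ends with a weak path of displacement or duration at least $\ell$. By \eqref{decay}, we can choose the constant in $\ell$ so that
\begin{equation}\label{far}
\P\big(Q\times\{0\}\to(Q\setminus X^+)\times\{u\}\big)\le N^{-3}\qquad(u\ge\ell).
\end{equation}
Put $s'=s+2\ell$. By \eqref{crude}, $\P((z,0)\to(z',s'))\ge p':=pN^{-C}$ for $z,z'\in X^+$.

Let $n=\lceil N^{10}/p'^2\rceil$ and $t=(n+2)s'$. Fix $x,y\in Q$ and put $F=\{(x,0)\to(y,t)\}$. For $z,z'\in X^+$ and $1\le i\le n$, define
\begin{align*}
E_i&=\{(z,is')\to(z',(i+1)s')\},\\
O_i(z,z')&=\{(x,0)\to(z,is')\}\cap\{(z',(i+1)s')\to(y,t)\}.
\end{align*}
Condition on the representation outside $[is',(i+1)s']$. This determines $O_i(z,z')$ and is independent of $E_i$. The conditional covariance of $F$ and $E_i$ is nonnegative by the Harris inequality. On $O_i(z,z')$ the event $E_i$ implies $F$, so there the conditional covariance equals $\P(E_i)$ times the conditional probability of $F^c$. Therefore
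$$
p'\sum_{i=1}^n\P(O_i(z,z')\setminus F)\le{\rm Cov}\Big({\bf 1}_F,\sum_{i=1}^n{\bf 1}_{E_i}\Big)\le\sqrt n,
$$
where the last step uses the Cauchy--Schwarz inequality and the independence of the $E_i$.

Let $q$ be the probability that the pair $(x,y)$ violates the coupling on $[0,t]$. By \eqref{far} and its time reversal, $q\le\sum_{z,z'}\P(O_i(z,z')\setminus F)+2N^{-3}$ for each $i$. Averaging over $i$ gives
$$q\le N^2/(p'\sqrt n)+2N^{-3}\le3N^{-3}.$$
Summing over $x,y$, we see that $Q$ is coupled on $[0,t]$ with probability at least $1/2$. Since $t\le N^Cp^{-2}s$, it remains to use $\lceil2N^2\rceil$ disjoint intervals of length $t$.\qed

Coupling yields a converse to the first bound in \eqref{markov}. Related estimates appear in \cite{SV}.

\begin{lemma}\label{linear}
Let $N\ge|Q|$ be sufficiently large and let $1\le t\le T(Q)$. If $Q$ is coupled on $[0,t/2]$ with probability at least $1-e^{-N^2}$, then $\P(\tau_Q\le t)\ge t/(20\,T(Q))$.
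\end{lemma}
\pf Put $u=t/2$ and $n=\lceil2T(Q)/u\rceil\le5T(Q)/t$. Suppose that, for every $0\le i<n$, the interval $[iu,(i+2)u]$ is crossed and $Q$ is coupled on $[iu,(i+1)u]$. Switching from each crossing to the next shows that $\tau_Q>nu$. Hence
$$\tfrac12\le\P(\tau_Q\le nu)\le n\big(\P(\tau_Q\le t)+e^{-N^2}\big).$$
By \eqref{kill}, $e^{-N^2}\le1/(20\,T(Q))$, and the claim follows.\qed

\begin{lemma}\label{cube}
There are constants $\theta,\gamma,C_1>0$ such that the following hold for all large $m$. Let $\Lambda$ be a cube of $m^d$ sites, all strong.

(i) $T(\Lambda)\ge e^{2\gamma m^d}$, and $\Lambda$ is coupled on a given interval of length at least $e^{C_1m}$ with probability at least $1-e^{-m^{2d}}$.

(ii) Each $x\in\Lambda$ survives in $\Lambda$ until $e^{\gamma m^d}$ with probability at least $2\theta$.

(iii) $\P((x,0)\to(y,t)\text{ in }\Lambda)\ge\theta^2$ for $x,y\in\Lambda$ and $e^{C_1m}\le t\le e^{\gamma m^d}$.
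\end{lemma}
\pf Since $b>\lambda_c$, the quantity $m^{-d}\log T(\Lambda)$ has a positive limit \cite{M}. The rest of (i) is Lemma \ref{couple} with $N=m^d$, $s=m$ and $p=e^{-Cm}$.

Let $\pi_m$ be the minimum over $x$ of the probability in (ii). By \eqref{markov}, some site survives until $e^{\gamma m^d}$ with probability at least $1/(2m^d)$, so $\pi_m\ge e^{-Cm}$ by \eqref{crude}. Every site of a cube of side $m+1$ lies in a subcube of side $m$, and $e^{\gamma m^d}\ge e^{C_1(m+1)}$ because $d\ge2$. Switching from a path in the subcube to a long crossing in the larger cube gives
$$\pi_{m+1}\ge\pi_m-2e^{-\gamma(m+1)^d}.$$
For large $m$ the sum of all subsequent errors is less than $e^{-Cm}/2$. This proves (ii). By time reversal, the Harris inequality and (i), the probability in (iii) is at least $4\theta^2-e^{-m^{2d}}$.\qed

\subsection{Blocks}

Let $X$ be a finite nonempty set and let $B$ be the smallest box containing it. Let $L\ge L_*$ and $0\le h_0\le L$ be integers, and let $s\ge1$. Here $L_*=L_*(d,a,b)$ is large enough for all the estimates below. In the environment $\lambda^X$, put
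$$N=L^{2d},\qquad W=\log T(B^L).$$
We call $(X,L,h_0,s)$ a \emph{block} if the following conditions hold.

\medskip
(B1) Every side of $B$ has at most $L$ sites, and $W\le\sqrt L$.

(B2) $\P((x,0)\to(y,s)\text{ in }B^{h_0})\ge1/N$ for all $x,y\in X$.

(B3) $\min\{1/s,\,G(h_0)^2\}\cdot T(B^{h_0})\ge N^{15\kappa}$.

(B4) Each $x\in X$ survives in $B^{h_0}$ until $N^\kappa s$ with probability at least $\theta+1/\log L$.

\medskip\noindent
Note that $|B^L|\le N$ and $W\ge\log N$.

\begin{lemma}\label{basic}
Let $(X,L,h_0,s)$ be a block. For $h_0\le h\le L$, $t\ge N^\kappa s$ and $x,y\in X$:

(i) $B^h$ is coupled on $[0,t]$ with probability at least $1-e^{-N^2}$;

(ii) $x$ survives in $B^h$ until $t$ with probability at least $\theta+1/\log L-e^{-N^2}-t/T(B^h)$;

(iii) $\P((x,0)\to(y,t)\text{ in }B^h)\ge\theta^2/2$, provided that $t\le\theta\,T(B^h)/10$.

\noindent Moreover, for every $M\in[N^{-3},N^{10\kappa}]$ there is an integer $h$ such that
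\begin{equation}\label{tune}
h_0<h\le CW\le L,\qquad cM\le G(h)^2\,T(B^h)\le M.
\end{equation}
\end{lemma}
\pf Part (i) is Lemma \ref{couple} with (B2). If the event in (B4) occurs, $B^h$ is coupled on $[0,N^\kappa s]$, and $\tau_{B^h}>t$, then $x$ survives until $t$. This gives (ii). Part (iii) follows as in Lemma \ref{cube}(iii).

By (B3), $G(h)^2T(B^h)>M$ at $h=h_0$. By \eqref{decay}, $G(h)^2e^W\le N^{-3}$ whenever $h\ge CW$. So there is a least $h>h_0$ with $G(h)^2T(B^h)\le M$, and it is at most $CW$. For this $h$ we have $G(h)^2T(B^h)\ge cG(h-1)^2T(B^{h-1})>cM$.\qed

\begin{prop}\label{base}
For large $m$, a cube $\Lambda$ of side $m$ gives a block $(\Lambda,m^{3d},0,e^{C_1m})$.
\end{prop}
\pf Conditions (B2)--(B4) follow from Lemma \ref{cube}. Lemma \ref{trap}(ii) with $h=t=m$, together with \eqref{kill}, gives $W\le Cm^d\le\sqrt L$.\qed

\section{Renormalization}

Each step below starts from a block $(X,L,h_0,s)$ and produces a block with $\wt L=5L$. Quantities belonging to the new block carry a tilde. Thus $\wt N=5^{2d}N$.

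\subsection{The reflection step}

Choose $h$ by \eqref{tune} with $M=N^{10\kappa}$, and write $T=T(B^h)$. Fix a direction $e_j$. Let $X'$ and $B'$ be the mirror images of $X$ and $B$ in the hyperplane half a unit beyond the face of $B^h$ in that direction. Put
$$\wt X=X\cup X',\qquad \wt s=N/G(h)^2.$$
Then $B$ and $B'$ are at distance $2h+1$, and $\wt B^h$ is the disjoint union of $B^h$ and $(B')^h$.

\begin{prop}\label{reflect}
$(\wt X,5L,h,\wt s)$ is a block. Moreover,
\begin{equation}\label{refl}
T(\wt B^h)\ge N^{8\kappa}T,\qquad e^W\le120\,T,\qquad\wt W\le W+C\log N.
\end{equation}
\end{prop}
\pf By \eqref{tune} and (B3),
$$N^{5\kappa}s\le\wt s\le CN^{1-10\kappa}T.$$
So Lemma \ref{basic}(iii) applies in $B^h$ and in $(B')^h$ to all durations in $[\wt s/3,\wt s]$.

\emph{Condition (B2).} For two sites in the same half, use Lemma \ref{basic}(iii). By symmetry it remains to treat $x\in X$, $y\in X'$. Pick a strong site $z$ on the face of $B$ nearest to $B'$, and let $z'$ be its mirror image. Pack the middle third of $[0,\wt s]$ with time slots of length $2u+1$, with $u$ as in Lemma \ref{link}. Let $E_i$ be the event that a weak path in $\wt B^h$ joins $z$ at the start of the $i$th slot to $z'$ at its end. These events are independent, and since $h\le C\sqrt L$,
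$$\sum_i\P(E_i)\ge c\,(\wt s/h)\,h^{-2d}G(h)^2=cNh^{-2d-1}\ge1.$$
Let $F_i$ be the event that, in addition to $E_i$, the point $(x,0)$ is joined in $B^h$ to the start of this weak path, and its end is joined in $(B')^h$ to $(y,\wt s)$. The three requirements concern disjoint time intervals, so $\P(F_i)\ge(\theta^2/2)^2\P(E_i)$. By \eqref{second}, $\P((x,0)\to(y,\wt s)\text{ in }\wt B^h)\ge c\ge1/\wt N$.

\emph{Condition (B4).} Put $\bar s=\wt N^\kappa\wt s$. Then $\bar s\le N^{-8\kappa}T/40$. By Lemma \ref{basic}(ii), each strong site survives in its own half until $\bar s$ with probability at least $\theta+1/\log L-1/N\ge\theta+1/\log(5L)$.

\emph{Condition (B3).} By the new (B2) and Lemma \ref{couple}, we may apply Lemma \ref{linear} to $\wt B^h$ with $t=2\bar s$. The processes restricted to the two halves are independent, so
$$
\frac{2\bar s}{20\,T(\wt B^h)}\le\P(\tau_{\wt B^h}\le2\bar s)\le\Big(\frac{2\bar s}{T}\Big)^2.
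$$
Hence $T(\wt B^h)\ge T^2/(40\bar s)\ge N^{8\kappa}T$. It follows that $T(\wt B^h)/\wt s\ge cN^{18\kappa-1}\ge\wt N^{15\kappa}$. This suffices, because $G(h)^2\ge1/\wt s$.

\emph{Condition (B1).} The sides of $\wt B$ are at most $2L+2h\le5L$. Put $t=1/(N^2G(h)^2)$. Then
$$2N^\kappa s\le N^{-10\kappa-2}T\le t\le T,$$
so $\P(\tau_{B^h}\le t)\ge t/(20T)$ by Lemma \ref{linear}. Apply Lemma \ref{trap}(ii), first to $B^L$ in the environment $\lambda^X$, and then to $\wt B^{5L}$ in the environment $\lambda^{\wt X}$. We obtain
$$e^W\le120\,T,\qquad e^{\wt W}\le2400\,T^2/t\le2400\,N^{10\kappa+2}T.$$
Thus $\wt W\le W+C\log N\le\sqrt{5L}$.\qed

\subsection{The star step}

\begin{prop}\label{star}
Let $(X,L,h_0,s)$ be a block with $h_0\ge1$, and put $R=\lceil W^{d+2}\rceil$. Suppose that the face of $B$ in direction $e_1$ contains $R^{30}$ strong sites with distinct second coordinates. Then there are a block $(\wt X,5L,r,\wt s)$ with $\wt X\supseteq X$, and a time $t^*\ge N$, such that:

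(i) $2h_0<r\le CW$,\quad $\wt X\setminus X\subseteq B^{CW}\setminus B^{r-1}$,\quad $T(\wt B^r)\ge N\,T(B^{h_0})$,\quad and $\wt W\le R^{11}$;

(ii) in every environment whose set of strong sites agrees with $\wt X$ on $\wt B^{2r-1}$,
$$\P\big(B\times\{0\}\to B\times\{t^*\}\big)\le4/R.$$
\end{prop}
\pf The hypothesis gives $(\log L)^4\le R\le L^{1/30}$.

\emph{Construction.} Choose $H$ by \eqref{tune} with $M=N^{-3}$, and write $T=T(B^H)$. Then $N^{15\kappa}s\le T\le e^W$. Let $r$ and $m$ be the least integers with
$$G(r)\le R^{-7}/T,\qquad e^{\gamma m^d}\ge T^2.$$
Then $G(r)\ge cR^{-7}/T$, $r\le CW$, and $m^d\le C\log T\le CW$. Since $G(H)\ge cN^{-3/2}T^{-1/2}>1/T$, we have $r>H$. By Lemma \ref{link}(ii) and (B3), $G(2h_0+1)\ge cG(h_0)^2/N>1/T$, so also $r>2h_0$.

Put $D=R^{10}$. Choose strong sites $x_1,\dots,x_D$ on the given face, at mutual distances at least $3r+m$. Take $v$ and $u$ from Lemma \ref{link} with $h=r$, and define the \emph{leaves}
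$$\Lambda_i=x_i+v+[0,m-1]^d,\qquad 1\le i\le D.$$
They are at distance at least $r$ from $B$ and from one another. Set
$$\wt X=X\cup\bigcup_i\Lambda_i,\qquad w=T/R^2,\qquad\wt s=2w,\qquad t^*=RT.$$
For durations in $[w/3,w]$, Lemma \ref{basic}(i) and (iii) apply to $B^H$. Lemma \ref{cube}(i) and (iii) apply to the leaves for the same durations, because $e^{C_1m}\le\exp(C(\log T)^{1/d})\le\sqrt T\le w/3$.

\emph{Proof of (ii).} Consider a path from $B\times\{0\}$ to $B\times\{t^*\}$. There are four cases, and in the first three we use \eqref{count}.

If the path leaves $\wt B^r$, it makes an $r$-passage at $\partial\wt B^r$. This has probability at most $CNG(r)^2t^*\le1/R$.

If it stays in $\wt B^r$ and visits a leaf, let $\Lambda_i$ be the first leaf visited. The path makes an $r$-arrival at $\Lambda_i$ and, since it returns to $B$, a later $r$-departure at $\Lambda_i$. The probability that this happens for some $i$ is at most
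$$D\,(Cm^dG(r)t^*)^2\le CW^2/R^2\le1/R.$$

If it stays in $\wt B^r$, visits no leaf and leaves $B^H$, it makes an $H$-passage at $\partial B^H$. This has probability at most $CNG(H)^2t^*\le CR/N^2\le1/R$.

If it stays in $B^H$, then $\tau_{B^H}>RT$. This has probability at most $1/R$.

\emph{Condition (B2).} Pack the middle third of $[0,w]$ with slots of length $u$. For each $i$ and each slot, consider the event of Lemma \ref{link}(i), translated to start from $x_i$ at the beginning of the slot. The boxes $x_i+[-r,r]^d$ are disjoint, so all these events are independent. For each $i$, their probabilities add up to at least
$$c\,(w/r)\,r^{-d}G(r)\ge cR^{-9}W^{-d-1}\ge1/D.$$
As in the reflection step, precede each such weak path by a path in $B^H$ from $(x_1,0)$, follow it by a path in $\Lambda_i$ to a prescribed site at time $w$, and apply \eqref{second}. Using one value of $i$, we get
\begin{equation}\label{oneleaf}
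\P((x_1,0)\to(y,w)\text{ in }\wt B^r)\ge c/D\qquad(y\in\Lambda_i).
\end{equation}
Using all values of $i$ together, we get $\P(S)\ge c$. Here $S$ is the event that some path in $\wt B^r$ crosses $[0,w]$, staying in $B^H$ during the first third and in a leaf during the last third. The bound \eqref{oneleaf} also holds for $y\in X$, by Lemma \ref{basic}(iii). Combining it with its time reversal, any two sites of $\wt X$ are joined in time $2w$ with probability at least $c/D^2\ge1/\wt N$.

\emph{Condition (B4).} Since $\wt N^\kappa\wt s\le T^2$, it suffices to consider survival until $T^2$. For the sites of the leaves, use Lemma \ref{cube}(ii). Now let $x\in X$, and divide $[0,T/R]$ into $R$ windows of length $w$. Suppose that
\begin{itemize}
\item $x$ survives in $B^H$ until $T/R$;
\item the translate of $S$ occurs in at least one window;
\item $B^H$ is coupled on the first third of every window, and every leaf is coupled on the last third of every window;
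\item $[0,T^2]$ is crossed in every leaf.
\end{itemize}
Then we can switch from the path of $x$ to the path given by $S$, and from that path to the long crossing in a leaf. So $x$ survives in $\wt B^r$ until $T^2$. Each leaf has $T(\Lambda_i)\ge T^4$. Hence the last three requirements fail with total probability at most
$$(1-c)^R+Re^{-N^2}+RDe^{-m^{2d}}+DT^{-2}\le1/R.$$
By Lemma \ref{basic}(ii), the survival probability is at least $\theta+1/\log L-3/R$. This exceeds $\theta+1/\log(5L)$, since $R\ge(\log L)^4$.

\emph{Condition (B3).} We have $T(\wt B^r)\ge T^4$, $\wt s\le T$ and $G(r)^2\ge cR^{-14}T^{-2}$. So the left side of (B3) is at least $cR^{-14}T^2\ge\wt N^{15\kappa}$. Also $T^4\ge N\,T(B^{h_0})$, as claimed in (i).

\emph{Condition (B1).} The sides of $\wt B$ are at most $L+CW\le5L$. Put $t=2T$, and consider the following decreasing events:
\begin{itemize}
\item no weak path of duration $t$ starts from $\wt B^{5L}\times\{0,2t\}$;
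\item there is no $H$-passage at $\partial B^H$ during $[0,3t]$;
\item $[t,2t]$ is not crossed in $B^H$;
\item for a given $i$, there is no $r$-arrival or $r$-departure at $\Lambda_i$ during $[0,3t]$;
\item for a given $i$, $[t,2t]$ is not crossed in $\Lambda_i^{r-1}$.
\end{itemize}
Each event of the first four kinds has probability at least $1/2$, by \eqref{decay}, \eqref{count} and \eqref{markov}. Each event of the last kind has probability at least $e^{-CW^d}$, by \eqref{kill}. By the Harris inequality, they all occur with probability at least $e^{-CDW^d}$.

Suppose that they do, and that some path crosses $[0,3t]$ in $\wt B^{5L}$. It visits $\wt X$ at a time $t'\le t$ and at a time $t''\ge2t$. If it is in a leaf $\Lambda_i$ at time $t'$, then it remains in $\Lambda_i^{r-1}$, since there is no departure. If it is in $X$ at time $t'$, then it visits no leaf afterwards, since there is no arrival. In that case it is in $X$ at time $t''$, and it stays in $B^H$ during $[t',t'']$, since there is no passage. Both cases give a forbidden crossing of $[t,2t]$. So $\tau_{\wt B^{5L}}\le3t$, and \eqref{markov} yields
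$$\wt W\le\log(6T)+CDW^d\le R^{11}\le\sqrt{5L}.$$
This completes the proof.\qed

\subsection{Iteration}

A \emph{round} consists of $2d$ reflection steps: two in direction $e_1$, then two in direction $e_2$, and so on. Start from any block and perform $j$ rounds. Every side of the resulting box is at least $4^j$. Each face orthogonal to $e_1$ contains at least $4^j$ strong sites with distinct second coordinates, since the minimum of this number over the two faces never decreases and is doubled by each reflection in direction $e_2$. On the other hand, $W$ grows at most quadratically in $j$, by \eqref{refl}. So $4^j\ge R^{30}$ for some $j\ge3$, and we may then perform a star step.

Start from the block of Proposition \ref{base} and repeat this procedure forever. We obtain blocks $(X_k,L_k,h_k,s_k)$, $k\ge0$, with associated $B_k,N_k,W_k$. We say that step $k$ leads from block $k$ to block $k+1$. Thus $h_{k+1}$ is the number $h$ or $r$ chosen in step $k$, and $(h_k)$ is increasing. For $n>k$, the set $X_n$ is built from copies of $X_k$ and from later leaves. Here a \emph{copy} is an image under a composition of translations and reflections in coordinate hyperplanes. We record three facts.

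\medskip
(F1) In $X_n$, all strong sites outside one of the constituent copies of $B_k$ are at distance at least $2h_k$ from that copy. Indeed, step $i\ge k$ adds sites only at distance more than $2h_i$ from $B_i$.

(F2) For $k\ge1$ we have $ck\le\log N_k\le Ck$ and $\log T(B_k^{h_k})\ge ck^2$. Indeed, $L_k=5^kL_0$, and step $i$ multiplies $T(B_i^{h_i})$ by at least $N_i$.

(F3) The constituent copies of $B_k$ are disjoint and cover a fraction at least $1-Ce^{-ck}$ of $B_n$.

\medskip
To prove (F3), let $\ell_k$ be the shortest side of $B_k$. It is nondecreasing and is multiplied by at least $4$ in each round, so $\ell_k\ge ce^{ck}$. Just after a star step we have $W_k\le R^{11}\le\sqrt{\ell_k}$. Together with \eqref{refl}, this gives $W_k\le\sqrt{\ell_k}+Ck^2$ for all $k\ge1$, and so $W_k/\ell_k\le Ce^{-ck}$. The one or two copies of $B_i$ cover a fraction at least $(1+CW_i/\ell_i)^{-d}$ of $B_{i+1}$. Taking the product over $i\ge k$ proves (F3).

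\section{Failure of the complete convergence theorem}

Let $U_n$ be uniform in $B_n$, and let $Y$ be a subsequential limit in law of the random sets $X_n-U_n$. Since $\ell_n\to\infty$, the law of $Y$ is translation invariant. The environment will be $\lambda=\lambda^Y$.

For $n\ge1$, a copy of $X_n$ \emph{occurs} in $Y$ if it agrees with $Y$ on the corresponding copy of $B_n^{2h_n-1}$. Call $Y$ \emph{$k$-good} if a copy of $X_{k+1}$ occurs in which one of the constituent copies of $B_k$ contains $[-k,k]^d$. This event depends on finitely many sites. By (F1), (F3) and $\ell_k\ge ce^{ck}$, it has probability at least $1-Ce^{-ck}$. So almost surely $Y$ is $k$-good for all large $k$.

Now let $k$ be the first step of three consecutive rounds. A copy of $X_{k+4d}$ contains $2^{4d}$ copies of $X_k$, one for each choice of the sides on which the $4d$ successive mirror images lie. Call $Y$ \emph{$k$-lopsided} if a copy of $X_{k+4d+1}$ occurs, and $[-k,k]^d$ lies in a constituent copy of $B_k$ for which the mirror images all lie on the negative side in the first round and on the positive side in the second. For the same reasons, this has probability at least $2^{-4d}(1-Ce^{-ck})$. Hence, with positive probability,
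\begin{equation}\label{event}
Y\text{ is $k$-good for all large $k$, and $k$-lopsided for infinitely many $k$.}
\end{equation}

Let $(t_n)$ list the times $t^*$ of the star steps. Let $(t_n')$ list the times $N_k^\kappa s_k$, where $k$ runs over the reflection steps. We shall prove (a)--(d) for every $Y$ satisfying \eqref{event}. The set of environments satisfying (a)--(d) is translation invariant, so it then has probability one under some ergodic component of the law of $\lambda^Y$. That component is the law required in Theorem \ref{main}.

Fix such a $Y$. For large $k$, write $B$ for the copy of $B_k$ containing $[-k,k]^d$, and put $N=N_k$. Any given finite set lies in $B$ for all large $k$. When step $k$ is a reflection, write $h=h_{k+1}$ and $T=T(B^h)$. In that case the strong sites outside $B$ are at distance at least $2h$ from $B$, and $G(h)^2T\le N^{10\kappa}$.

\subsection{Proof of (a)}

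The set $Y$ is nonempty, and any $x\in Y$ belongs to a copy of $X_k$ contained in $Y$ for all large $k$. By (B4), the process from $x$ is alive at time $N_k^\kappa s_k$ with probability at least $\theta$. Letting $k\to\infty$ gives $\rho_\lambda(\{x\})\ge\theta$. All rates are positive, so $\rho_\lambda(A)>0$ for every nonempty $A$.\qed

\subsection{Proof of (b)}

Let $A$ and $A'$ be finite. If step $k$ is a star step and $k$ is large, Proposition \ref{star}(ii) gives
$$\P(\xi^A_{t^*}\cap A'\ne\emptyset)\le4/R.$$
Since $R\to\infty$ with $k$, we obtain $\xi^A_{t_n}\Rightarrow\delta_\emptyset$.

Next let step $k$ be a reflection, and put $t=N^\kappa s_k$. By (B3), $NtG(h)^2\le N^{1-4\kappa}$. So Lemma \ref{trap}(i) shows that the process from $A$, restricted to $B^h$, is alive at time $t$ with probability at least $\rho_\lambda(A)-o(1)$. The same holds for $A'$. Time reversal, the Harris inequality and Lemma \ref{basic}(i) now give
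$$\P(\xi^A_t\cap A'\ne\emptyset)\ge\rho_\lambda(A)\rho_\lambda(A')-o(1).$$
Conversely, by the independence of $[0,t/2]$ and $[t/2,t]$, this probability is at most
$$\P(\xi^A_{t/2}\ne\emptyset)\,\P(\xi^{A'}_{t/2}\ne\emptyset)=\rho_\lambda(A)\rho_\lambda(A')+o(1).$$
By time reversal, $\rho_\lambda(A')=\nu_\lambda(\{\xi:\xi\cap A'\ne\emptyset\})$. The probabilities of meeting finite sets determine weak convergence, so the second limit in (b) follows.\qed

\subsection{Proof of (c)}

Fix $\sigma\in(0,1)$, and construct the process in $\sigma\lambda$ by thinning the arrows. Let step $k$ be a reflection, and put $t=NT$. If the process from $A\subseteq B$ survives, then either the conclusion of Lemma \ref{trap}(i) fails for it, or $\tau_{B^h}>2t$. By Lemma \ref{strict} and \eqref{markov},
$$
\rho_{\sigma\lambda}(A)\le C_\sigma Nt\,\big(e^{-2\varepsilon h}G(h)^2+e^{-ct}\big)+\frac1N\le C_\sigma N^{10\kappa+2}e^{-2\varepsilon h}+o(1).
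$$
Since $e^{-Ch}\le G(h)^2\le N^{10\kappa}/T$, fact (F2) gives $h\ge ck^2$ for large $k$, while $\log N\le Ck$. So the right side tends to $0$.\qed

\subsection{Proof of (d)}

Consider the half space $\mathbb H=\{x:x_j\ge m\}$, and take a large $k$ for which $Y$ is $k$-lopsided. Let $i$ and $i+1$ be the two steps in direction $e_j$ of the first round. (For $\{x:x_j\le m\}$, use the second round instead.) Step $i+2$ is also a reflection. Now let $B$ be the copy of $B_i$ containing $[-k,k]^d$, and put $N=N_i$, $T=T(B^{h_{i+1}})$ and $h=h_{i+3}$.

The mirror images belonging to steps $i$ and $i+1$ lie outside $\mathbb H$. Remove their sites from $Y$. This does not change the rates in $\mathbb H$, so the process in $\mathbb H$ is dominated by the process on $\ZZ^d$ in the new environment. There, all strong sites outside $B$ are at distance at least $2h$ from $B$.

We have $h\le CW_{i+2}\le L_i$, so $T(B^h)\le120\,T$ in the new environment, by \eqref{refl}. Applying the first bound of \eqref{refl} to steps $i$ and $i+1$, and using the choice of $h$ in step $i+2$, we get
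$$G(h)^2\le\frac{N_{i+2}^{10\kappa}}{N^{16\kappa}T}\le\frac{C}{N^{6\kappa}T}.$$
Take $t=NT$. By Lemma \ref{trap}(i) and \eqref{markov}, the process from any $A\subseteq B$ survives with probability at most
$$CNt\,\big(G(h)^2+e^{-ct}\big)+T(B^h)/t\le C/N.$$
Letting $k\to\infty$ through the lopsided values proves (d), and with it Theorem \ref{main}.\qed

\end{document}
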